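\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Splitting on multiprojective spaces]{Splitting of vector bundles on
multiprojective spaces and the Koszul complex of a point}
\author{Claude}
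\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the splitting criterion of Costa and Mir\'o-Roig
for vector bundles on multiprojective spaces. It uses Serre duality and the
Koszul complex of one point, and needs neither spectral sequences nor a
theory of regularity. The same complex yields their characterization of
differential forms. We also discuss the criterion on other varieties with a
block collection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Horrocks \cite{Ho}, every ACM bundle on $\PP^n$ is a sum of
line bundles. On other varieties more vanishing is needed. Ottaviani
\cite{O} found suitable conditions on quadrics and Grassmannians, and Costa
and Mir\'o-Roig treated $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$. Their main
theorem (\cite{CM}; Theorem 4.7) says that a vector bundle $E$ on $X$ is a
sum of line bundles if all the twists $E(t_1,\dots,t_r)$ with
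$-n_i\le t_i\le 0$ are ACM. Their argument goes through mutations of block
collections in the derived category and a Beilinson type spectral sequence.

The simplest earlier proof known to us, and the closest to ours, is due to
Ballico and Malaspina (\cite{BM}; Theorem 1.3 and the end of Section 3), who
also weakened the hypothesis and identified the summands. They introduce a
multigraded regularity and show that it passes to hyperplane sections. By
induction on the dimension they prove that it persists under positive twists
and that it makes the multiplication maps on sections surjective, and they
deduce that regular sheaves are globally generated. Serre duality then
supplies a nonzero map from a globally generated twist of $E$ to $\cO_X$,
and such a map splits. Miyazaki \cite{M} developed this method further.
Related criteria have been obtained from Tate resolutions in \cite{EES} and
\cite{S}.

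Our goal is to prove the theorem with none of this preparation. We keep the
last step of Ballico and Malaspina. To split a map $E\to\cO_X$, one only has
to lift a vector in one fibre of $E$ to a global section. A point of $X$ is
cut out by $n_i$ linear forms on the $i$-th factor, so the line bundles in
its Koszul complex are exactly the $\cO_X(t_1,\dots,t_r)$ which occur in the
hypothesis. The hypothesis therefore kills every obstruction to the lifting
except the one in top degree, and that one is killed by the choice of the
twist.

Lifting sections along a Koszul complex is a classical device, used for
splitting criteria already in \cite{O}, and our complex is a fibre of
Beilinson's resolution of the diagonal \cite{Be}. What we contribute is the
observation that this single fibre replaces both the spectral sequence of
\cite{CM} and the regularity theory of \cite{BM}.

The paper is organized as follows. Section 2 recalls the textbook facts we
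need. Section 3 begins with the proof of the main theorem (Proposition
\ref{split} and Theorem \ref{main}), in the stronger form of \cite{BM}.
Nothing after Theorem \ref{main} is needed for it. We then use the same
complex to prove the characterization of differential forms in \cite{CM};
Theorem 4.11 (see Theorem \ref{forms}). Section 4 concerns the extension to
varieties with the strong CM property stated in \cite{CM}; Theorem 4.6. That
statement is false without a condition on the polarization (Example
\ref{counter}), and we prove it under either of two such conditions (Theorem
\ref{general}). Section 5 contains two closing remarks.

All references to \cite{CM} are to the arXiv version. The journal version
has a corrigendum, which we have not been able to consult, so we claim no
priority for the corrections noted below.

\vskip 4mm\noindent{\bf Notation.}
We work over $\CC$. We fix $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ with all
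$n_i\ge1$, and put $d=\dim X$, $\bn=(n_1,\dots,n_r)$ and
$\one=(1,\dots,1)$. The standard basis of $\ZZ^r$ is $e_1,\dots,e_r$. For
$a\in\ZZ^r$ we write $E(a)=E\otimes\cO_X(a_1,\dots,a_r)$, so that
$\omega_X=\cO_X(-\bn-\one)$. For $0\le k\le d$ we set
\[
B_k=\{a\in\ZZ^r \mid 0\le a_i\le n_i \text{ for all } i,\
a_1+\cdots+a_r=k\}.
\]
In particular $B_d=\{\bn\}$. As in \cite{CM}; Example 3.13 (3), $X$ is
polarized by $\cO_X(\one)$. Thus $E$ is {\bf ACM} if $H^q(E(t\one))=0$ for
$0<q<d$ and all $t\in\ZZ$. The fibre of $E$ at a point $x$ is $E|_x$.

\section{Preliminaries}

We use Serre duality in the form $H^d(E)^*\cong\Hom(E,\omega_X)$
(\cite{Ha}; III.7). If $E$ is a nonzero vector bundle, then
\begin{equation}\label{ends}
\Hom(E(t\one),\cO_X)\ \text{ is nonzero for } t\ll0
\text{ and zero for } t\gg0 .
\end{equation}
Indeed, $E^*(-t\one)$ is globally generated for $t\ll0$, and
$H^d(E(t\one)\otimes\omega_X)=0$ for $t\gg0$.

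Let $x=(x_1,\dots,x_r)\in X$. For each $i$, choose $n_i$ independent linear
forms on $\PP^{n_i}$ vanishing at $x_i$. Together they form a section of the
rank $d$ bundle $V=\bigoplus_i\cO_X(e_i)^{n_i}$. This section vanishes only
at $x$, and there its components are local coordinates. So its Koszul
complex
\begin{equation}\label{koszul}
0\to K_d\to\cdots\to K_1\to K_0=\cO_X\to\cO_x\to0,
\qquad K_k={\textstyle\bigwedge^k}V^*,
\end{equation}
is exact, where $\cO_x=\cO_X/\cI_x$. Each $K_k$ is a direct sum of line
bundles $\cO_X(-a)$ with $a\in B_k$.

We will read off cohomology from (\ref{koszul}) in the usual way.

\begin{lemma}\label{chase}
Let $0\to C_m\to\cdots\to C_0\to Z\to0$ be an exact sequence of sheaves. If
$H^{q+i}(C_i)=0$ for $0\le i\le m$, then $H^q(Z)=0$.
\end{lemma}

\begin{proof}
This is clear for $m=0$. Otherwise let $Z'=\ker(C_0\to Z)$. In the exact
sequence $H^q(C_0)\to H^q(Z)\to H^{q+1}(Z')$, the first term vanishes by
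hypothesis and the last by induction on $m$.
\end{proof}

\section{The splitting criterion and the characterization of differential
forms}

We first give a condition for $\cO_X$ to split off.

\begin{proposition}\label{split}
Let $E$ be a vector bundle on $X$ with $H^k(E(-a))=0$ for all $1\le k\le d$
and $a\in B_k$. Then every nonzero map $\varphi:E\to\cO_X$ is a split
surjection.
\end{proposition}

\begin{proof}
Choose a point $x$ at which $\varphi$ does not vanish. By (\ref{koszul}),
the sequence
\[
0\to E\otimes K_d\to\cdots\to E\otimes K_1\to E\otimes\cI_x\to0
\]
is exact, and $H^k(E\otimes K_k)=0$ for $1\le k\le d$. Lemma \ref{chase}
gives $H^1(E\otimes\cI_x)=0$, so $H^0(E)\to E|_x$ is onto. Hence $E$ has a
section $s$ with $\varphi(s)(x)=1$. The function $\varphi(s)$ is constant,
so $\varphi(s)=1$.
\end{proof}

The main theorem follows at once. The implication (ii) $\Rightarrow$ (i)
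below contains \cite{CM}; Theorem 4.7, and condition (iii) is that of
\cite{BM}.

\begin{theorem}\label{main}
For a vector bundle $E$ on $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$, these
conditions are equivalent:
\begin{itemize}
\item[(i)] $E$ is a direct sum of line bundles of the form
$\cO_X(t,\dots,t)$.
\item[(ii)] $E(t_1,\dots,t_r)$ is ACM whenever $-n_i\le t_i\le0$ for all
$i$.
\item[(iii)] $H^k(E(t\one-a))=0$ for all $0<k<d$, $a\in B_k$ and $t\in\ZZ$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Let $E\ne0$. By (\ref{ends}), after replacing $E$
with some $E(t\one)$ we have
\[
\Hom(E,\cO_X)\ne0\qquad\text{and}\qquad\Hom(E(\one),\cO_X)=0 .
\]
By Serre duality, the second condition says that $H^d(E(-\bn))=0$. This is
the hypothesis of Proposition \ref{split} for $k=d$, and (iii) gives it for
$k<d$. Thus $E\cong\cO_X\oplus E'$. The bundle $E'$ again satisfies (iii),
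and we conclude by induction on the rank.

(i) $\Rightarrow$ (ii). Let $-n_i\le t_i\le0$. If $t\ge0$, every
$\cO_{\PP^{n_i}}(t+t_i)$ has cohomology at most in degree $0$, and if $t<0$,
at most in degree $n_i$. Now apply the K\"unneth formula.
\end{proof}

For $r=1$ this is Horrocks' theorem, and for $X=\PP^1$ it is Grothendieck's.
Neither was used in the proof.

\begin{remark}\label{gap}
In \cite{CM} the twist is normalized by $H^0(E)\ne0$ and $H^0(E(-\one))=0$.
Proposition 4.1 of \cite{CM}, which is then applied, requires
$H^0(E(-e_i))=0$ for every $i$. For $r\ge2$ this needs a further argument.
Normalizing in top degree, as in \cite{BM}, avoids the difficulty.
\end{remark}

We turn to differential forms. For $a\in B_j$ put
\[
G_a=\Omega^{a_1}_{\PP^{n_1}}(a_1)\boxtimes\cdots\boxtimes
\Omega^{a_r}_{\PP^{n_r}}(a_r).
\]
The sum $\bigoplus_{a\in B_j}G_a$ is the $j$-th exterior power of
$\bigoplus_iG_{e_i}$, so it has rank $\binom dj$. By Bott's formula
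(\cite{OSS}; Chapter I, \S1.1) and the K\"unneth formula, for any $k$ and
any $b\in B_k$ we have
\begin{equation}\label{bott}
H^q(G_a(-b))=
\begin{cases}\CC&\text{if } b=a \text{ and } q=j,\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{forms}
Let $0<j<d$ and let $F$ be a vector bundle of rank $\binom dj$ on $X$.
Suppose that, for all $0\le k\le d$ and $a\in B_k$,
\begin{itemize}
\item[(1)] $H^{k+1}(F(-a))=0$ if $k<j$,
\item[(2)] $H^{j}(F(-a))\ne0$ if $k=j$,
\item[(3)] $H^{k-1}(F(-a))=0$ if $k>j$.
\end{itemize}
Then $F$ is isomorphic to $G=\bigoplus_{a\in B_j}G_a$.
\end{theorem}

\begin{proof}
We first construct a map $u:G\to F$, by the method of \cite{BM} and
\cite{MM}. On $\PP^n$, the exterior powers of the Euler sequence give exact
sequences
\[
0\to\cO(-p)\to\cO(-p+1)^{n+1}\to\cdots\to\cO^{\binom{n+1}{p}}
\to(\Omega^p(p))^*\to0 .
\]
For $a\in B_j$, the exterior tensor product of these resolutions is a
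resolution
\[
0\to\cO_X(-a)\to C_{j-1}\to\cdots\to C_0\to G_a^*\to0,
\]
where $C_k$ is a sum of line bundles $\cO_X(-b)$ with $b\in B_k$. Tensor it
with $F$ and cut it into short exact sequences. By (1),
$H^{k+1}(F\otimes C_k)=0$ for $k<j$, so the composite of connecting maps
$\partial_F:\Hom(G_a,F)\to H^j(F(-a))$ is onto. By (2), there is
$u_a:G_a\to F$ with $\partial_F(u_a)\ne0$. By naturality, $\partial_F(u_a)$
is the image of $\partial_{G_a}(\mathrm{id})$ under $u_a$. Hence $u_a$ is
injective on the line $H^j(G_a(-a))$. Let $u=\sum_au_a:G\to F$.

Since the ranks agree, it suffices to show that $u$ is injective on the
fibre at each point $x$. Cut (\ref{koszul}) into sequences
$0\to Z_{k+1}\to K_k\to Z_k\to0$ with $Z_0=\cO_x$. We get a commutative
diagram
\[
\begin{array}{ccccc}
G|_x&\xrightarrow{\ \delta\ }&H^j(G\otimes Z_j)&
\xleftarrow{\ \alpha\ }&H^j(G\otimes K_j)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\gamma}\\[2pt]
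F|_x&\longrightarrow&H^j(F\otimes Z_j)&
\xleftarrow{\ \beta\ }&H^j(F\otimes K_j)
\end{array}
\]
in which the vertical maps are induced by $u$ and the horizontal maps on the
left are composites of connecting maps. By (\ref{bott}) and the choice of
the $u_a$, the map $\gamma$ is injective. By (\ref{bott}) again,
$G\otimes K_k$ has no cohomology for $k\ne j$. So $\delta$ is bijective, and
Lemma \ref{chase} gives $H^{j+1}(G\otimes Z_{j+1})=0$, whence $\alpha$ is
onto. Finally, (3) and Lemma \ref{chase} give $H^j(F\otimes Z_{j+1})=0$, so
$\beta$ is injective. It follows that the middle vertical map is injective,
and then so is the left one.
\end{proof}

\begin{remark}
This is \cite{CM}; Theorem 4.11, where the groups in (2) are assumed to be
one-dimensional. The conclusion is printed there with $d-j$ in place of $j$.
Formula (\ref{bott}) shows that $j$ is the correct index.
\end{remark}

\section{Varieties with a block collection}

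In this section $Y$ is a smooth projective variety of dimension $d\ge1$,
with an ample line bundle $\cO_Y(1)$ to which the term ACM refers. We write
$\cD$ for the bounded derived category of coherent sheaves on $Y$.

\begin{definition}
A {\bf full $d$-block collection of line bundles} is a sequence
$(\cE_0,\dots,\cE_d)$ of disjoint nonempty finite sets of line bundles which
together generate $\cD$ and have the following property. For $L\in\cE_i$ and
$M\in\cE_k$ with $i\ge k$, the space $\Ext^\bullet(L,M)$ is $\CC$ if $L=M$
and zero otherwise. Following \cite{CM}, the collection gives $Y$ the
{\bf strong CM property} if $L\otimes M$ is ACM for all $L\in\cE_d$ and
$M\in\cE_0\cup\dots\cup\cE_{d-1}$.
\end{definition}

Theorem 4.6 of \cite{CM} asserts that, under the strong CM property, a
vector bundle $E$ splits as soon as
\begin{equation}\label{hyp}
E\otimes M\ \text{ is ACM for all }\ M\in\cE_0\cup\dots\cup\cE_{d-1}.
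\end{equation}
This does not hold for every polarization.

\begin{example}\label{counter}
Let $Y=\PP^2$ and $\cO_Y(1)=\cO_{\PP^2}(3)$. All line bundles are ACM, so
$(\cO_{\PP^2}(-2),\cO_{\PP^2}(-1),\cO_{\PP^2})$ gives the strong CM
property. Let $E=\Omega^1_{\PP^2}$. Then
$H^1(E\otimes\cO_{\PP^2}(m))\ne0$ exactly when $m=0$. Hence $E$ satisfies
(\ref{hyp}), which involves only $m\not\equiv0\pmod 3$, and $E$ does not
split.
\end{example}

The proof of Theorem \ref{main} does carry over once the polarization is
tied to the collection. We need a substitute for (\ref{koszul}), and we use
two standard facts (\cite{Bo}, \cite{BK}). First, the blocks define a
semiorthogonal decomposition of $\cD$: every object has a filtration whose
successive cones, called its components, lie in
$\langle\cE_d\rangle,\dots,\langle\cE_0\rangle$, and the components are
unique up to isomorphism. Second,
$(\cE_d\otimes\omega_Y,\cE_0,\dots,\cE_{d-1})$ is again a full $d$-block
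collection.

The next statement is the fibrewise form of the resolution of the diagonal
in \cite{CM}; Section 5. We prove it by a two-sided degree estimate of the
kind used in \cite{Bo} and \cite{P}.

\begin{proposition}\label{point}
Let $(\cE_0,\dots,\cE_d)$ be a full $d$-block collection of line bundles on
$Y$. For every $y\in Y$ there is an exact sequence
$0\to K_d\to\cdots\to K_0\to\cO_y\to0$ in which $K_k$ is a direct sum of
members of $\cE_{d-k}$.
\end{proposition}

\begin{proof}
Put $Z_0=\cO_y$, and for $0\le k\le d$ complete the evaluation map to a
triangle
\[
Z_{k+1}\to K_k:=\bigoplus_{L\in\cE_{d-k}}\RHom(L,Z_k)\otimes L\to Z_k
\to Z_{k+1}[1].
\]
By induction, $\RHom(L,Z_{k+1})=0$ for $L\in\cE_{d-k}\cup\dots\cup\cE_d$.
Hence $Z_{d+1}=0$, and the component of $\cO_y$ in
$\langle\cE_{d-k}\rangle$ is $K_k[k]$. Also by induction, $Z_k$ and $K_k$
have cohomology sheaves only in degrees $\ge0$.

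The derived dual of $\cO_y$ is $\cO_y[-d]$. So, for the collection
$(\cE_d^*,\dots,\cE_0^*)$, the component of $\cO_y$ in
$\langle\cE_{d-k}^*\rangle$ is $K_k^\vee[d-k]$, where $K_k^\vee$ is the
derived dual of $K_k$. The first paragraph, applied to this collection,
shows that $K_k^\vee$ also lies in degrees $\ge0$. As $K_k$ is a sum of
shifted line bundles, it lies in degree $0$. By descending induction each
$Z_k$ lies in degrees $\le0$, so it is a sheaf. The triangles are thus short
exact sequences, and we splice them.
\end{proof}

\begin{theorem}\label{general}
Let $(\cE_0,\dots,\cE_d)$ be a full $d$-block collection of line bundles on
$Y$. Assume one of the following:
\begin{itemize}
\item[(a)] for each $M\in\cE_0$ there is $L\in\cE_d$ with
$\Hom(L\otimes\omega_Y(1),M)\ne0$;
\item[(b)] for each $M\in\cE_{d-1}$ there is $L\in\cE_d$ with
$\Hom(M,L(-1))\ne0$.
\end{itemize}
Then every vector bundle $E$ satisfying {\rm(\ref{hyp})} is a direct sum of
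line bundles.
\end{theorem}

\begin{proof}
Assume (a) and let $E\ne0$. As in (\ref{ends}), we may twist $E$ so that
there is a nonzero map $\varphi:E\to L_0^*$ with $L_0\in\cE_d$, while
$\Hom(E(1),L^*)=0$ for all $L\in\cE_d$. For $M\in\cE_0$ and $L$ as in (a),
\[
H^d(E\otimes M)^*\cong\Hom(E,M^*\otimes\omega_Y)\subset\Hom(E,L^*(-1))=0 .
\]
Choose $y$ where $\varphi$ does not vanish, and take the resolution of
Proposition \ref{point}. By the last display and (\ref{hyp}), we have
$H^k(E\otimes K_k)=0$ for $1\le k\le d$. So $H^0(E\otimes K_0)\to E|_y$ is
onto by Lemma \ref{chase}. Hence there are $L\in\cE_d$ and $s:L^*\to E$ with
$\varphi\circ s\ne0$. Since $L$ and $L_0$ lie in one block, $L=L_0$ and
$\varphi\circ s$ is an isomorphism. Thus $L_0^*$ splits off, and we conclude
by induction on the rank.

Assume (b). Applying $\mathcal{H}om(-,\omega_Y)$ to
$(\cE_d\otimes\omega_Y,\cE_0,\dots,\cE_{d-1})$ gives the full $d$-block
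collection
\[
(\cE_{d-1}^*\otimes\omega_Y,\dots,\cE_0^*\otimes\omega_Y,\cE_d^*).
\]
It satisfies (a), and by Serre duality $E^*$ satisfies (\ref{hyp}) for it.
So $E^*$ splits, and hence so does $E$.
\end{proof}

On $X$, the collection $\cE_{d-k}=\{\cO_X(-a)\mid a\in B_k\}$ satisfies (a).
Condition (b) would supply the step mentioned in Remark \ref{gap}, but this
collection satisfies it only for $r=1$.

\section{Final comments}

The proof of Theorem \ref{main} makes no use of the characteristic, so the
theorem holds over any algebraically closed field.

The theorem also holds for torsion-free coherent sheaves $E$. Serre duality
in the form we used is valid for all coherent sheaves, and (\ref{ends})
holds because $E^*\ne0$ when $E\ne0$. In Proposition \ref{split}, choose $x$
in the dense open set where $E$ is locally free and $\varphi$ does not
vanish. The complex (\ref{koszul}) stays exact after tensoring with $E$,
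because $E$ is free near $x$ and the complex is locally split away from $x$.
The rest of the proof is unchanged.

\begin{thebibliography}{999}

\bibitem{BM} E. Ballico, F. Malaspina, {\em Regularity and cohomological
splitting conditions for vector bundles on multiprojective spaces},
J. Algebra {\bf 345} (2011), 137--149; arXiv:0802.0960.

\bibitem{Be} A.A. Beilinson, {\em Coherent sheaves on $\PP^n$ and problems
of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem{Bo} A.I. Bondal, {\em Representation of associative algebras and
coherent sheaves}, Math. USSR Izv. {\bf 34} (1990), 23--42.

\bibitem{BK} A.I. Bondal, M.M. Kapranov, {\em Representable functors, Serre
functors, and mutations}, Math. USSR Izv. {\bf 35} (1990), 519--541.

\bibitem{CM} L. Costa, R.M. Mir\'o-Roig, {\em Cohomological characterization
of vector bundles on multiprojective spaces}, J. Algebra {\bf 294} (2005),
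73--96; arXiv:math/0609559. Corrigendum, J. Algebra {\bf 319} (2008),
1336--1338.

\bibitem{EES} D. Eisenbud, D. Erman, F.-O. Schreyer, {\em Tate resolutions
for products of projective spaces}, Acta Math. Vietnam. {\bf 40} (2015),
5--36.

\bibitem{Ha} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in
Mathematics {\bf 52}, Springer, 1977.

\bibitem{Ho} G. Horrocks, {\em Vector bundles on the punctured spectrum of a
local ring}, Proc. London Math. Soc. (3) {\bf 14} (1964), 689--713.

\bibitem{MM} F. Malaspina, C. Miyazaki, {\em Cohomological property of
vector bundles on biprojective spaces}, arXiv:1801.02521.

\bibitem{M} C. Miyazaki, {\em A cohomological criterion for splitting of
vector bundles on multiprojective space}, Proc. Amer. Math. Soc. {\bf 143}
(2015), 1435--1440.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, {\em Vector Bundles on
Complex Projective Spaces}, Progress in Mathematics {\bf 3}, Birkh\"auser,
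1980.

\bibitem{O} G. Ottaviani, {\em Some extensions of Horrocks criterion to
vector bundles on Grassmannians and quadrics}, Ann. Mat. Pura Appl.
{\bf 155} (1989), 317--341.

\bibitem{P} L. Positselski, {\em All strictly exceptional collections in
$D^b_{coh}(\PP^m)$ consist of vector bundles}, arXiv:alg-geom/9507014.

\bibitem{S} F.-O. Schreyer, {\em Horrocks splitting on Segre--Veronese
varieties}, arXiv:1707.00249.

\end{thebibliography}
\end{document}
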